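\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\Zh{\widehat{\mathbb Z}}
\def\cS{\mathcal S}
\def\D{\mathscr D}
\def\om{\omega}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1}}

\title{Integer group determinants determine abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two finite abelian groups whose group determinants take the same values at integer points are isomorphic. An abelian group of odd order is determined by these values among all finite groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. The \emph{group determinant} of $F=\sum a_g g\in\Z[G]$ is $\D_G(F)=\det(a_{gh^{-1}})_{g,h\in G}$, and we write
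\[
\cS(G)=\{\D_G(F): F\in\Z[G]\}.
\]
For the cyclic group $\Z_n$ these are the integer circulant determinants, whose description was proposed as a problem by Taussky-Todd in 1977. Laquer \cite{Laq} and Newman \cite{New1} showed that $\cS(\Z_n)$ contains all integers prime to $n$, and that for a prime $p$
\begin{equation}\label{Zp}
\cS(\Z_p)=\{m: p\nmid m \text{ or } p^2\mid m\}.
\end{equation}
Mahoney and Newman \cite{MN} proved that the first of these properties singles out the cyclic groups among abelian groups. DeSilva and Pinner \cite{DP} found that, for odd $p$,
\[
\{m\in\cS(\Z_p^n): p\nmid m\}=\{m: m^{p-1}\equiv1 \bmod p^n\}.
\]
Pinner and Smyth \cite{PS} completed the list of the sets $\cS(G)$ for $|G|\le14$. The list now covers $|G|<20$ (see the references in \cite{MP2}) and the abelian groups of orders $24$ and $27$ \cite{Pan,MP3}. The answers involve more and more delicate conditions on the splitting of primes.

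Formanek and Sibley \cite{FS} proved that the polynomial $\D_G$ determines $G$, and Pinner and Smyth \cite{PS} asked whether the set $\cS(G)$ does. Bautista Serrano, Paudel and Pinner \cite{BPP} found two non-abelian groups of order $16$ with the same set. This leaves the question for abelian groups, where the group determinant is the Mahler measure of Lind \cite{Lind}.

We show that for abelian groups the answer is yes (Theorem \ref{main}). An abelian group of odd order does not share its set with a non-abelian group either (Theorem \ref{odd}). On the way we recover the order and exponent of every group of odd order (Theorem \ref{order}).

The proofs do not require a description of $\cS(G)$. We choose integers whose prime factors have $p$-adic logarithms in prescribed ratios. Any representation of such an integer as a group determinant then produces a character of known degree. The Oliver--Taylor logarithm makes the values of this character divisible by its degree, which leaves essentially one possibility, and the group can be read from it.

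For a character $\chi$ of $G$, afforded by $\rho$, put $F(\chi)=\det\rho(F)$. Thus $F(1)$ is the value at the trivial character, and Frobenius' factorization is
\[
\D_G(F)=\prod_{\chi\text{ irreducible}}F(\chi)^{\chi(1)}.
\]
An \emph{orbit} of characters is a Galois orbit, and $\Nm$ and $\Tr$ are the absolute norm and trace. If a prime $q\nmid|G|$ exactly divides $\D_G(F)$, then it divides $\Nm F(\chi)$ for just one orbit. This $\chi$ is linear, and its order divides $q-1$. We say that $\chi$ \emph{carries} $q$.

For a subgroup $Q$, the ring $\Z[G]$ is free over $\Z[Q]$. Hence $F$ has a \emph{restriction} $F_Q$, a square matrix over $\Z[Q]$ with $F_Q(\theta)=F(\Ind_Q^G\theta)$ and $\D_Q(F_Q)=\D_G(F)$. If $Q$ is abelian we replace $F_Q$ by its determinant in $\Z[Q]$, obtaining the inclusion of Yamaguchi and Yamaguchi \cite{YY1}:
\begin{equation}\label{sub}
\cS(G)\subseteq\cS(Q)\qquad(Q\text{ abelian}).
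\end{equation}
We also have
\begin{equation}\label{triv}
\D_G\Big(1+t\sum_{g\in G}g\Big)=1+t|G|.
\end{equation}
By \eqref{Zp}, \eqref{sub} and \eqref{triv}, a prime exactly divides some member of $\cS(G)$ if and only if it does not divide $|G|$. So $\cS(G)$ determines the prime divisors of $|G|$.

We write $|g|$ for the order of $g$, $Q[p]=\{g\in Q:g^p=1\}$, $\om_n=e^{2\pi i/n}$, $\Zh_p$ for the $p$-adic integers and $v_p$ for the $p$-adic valuation.

\section{The group logarithm}

Let $Q$ be a $p$-group and $u$ an invertible matrix over $\Zh_p[Q]$, for example $F_Q$ when $p\nmid\D_G(F)$. Using the $p$-adic logarithm, define the $\Q_p$-valued class functions
\[
\ell(g)=\sum_{\theta\text{ irreducible}}\theta(g^{-1})\log u(\theta),\qquad
f(g)=\frac1{|Q|}\Big(\ell(g)-\frac1p\sum_{h^p=g}\ell(h)\Big).
\]
Each determines the other, and $\ell(1)=\log\D_Q(u)$. With $[g]$ the conjugacy class of $g$, the formal sum $\Gamma(u)=\sum_g f(g)[g]$ is the integral logarithm of Oliver and Taylor. We quote two facts about it.

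First, $\Gamma(u)$ has coefficients in $\Zh_p$ \cite[Theorem 6.2]{Ol}. Equivalently,
\begin{equation}\label{cong}
\ell(g)\equiv\frac1p\sum_{h^p=g}\ell(h) \pmod{|C_Q(g)|}.
\end{equation}
Second, for odd $p$, a sum $\sum b_j[g_j]$ with $b_j\in\Zh_p$ equals $\Gamma(u)$ for some unit $u$ of $\Zh_p[Q]$ if and only if
\begin{equation}\label{image}
\prod_j g_j^{b_j}=1\quad\text{in } Q/[Q,Q]
\end{equation}
\cite[Theorem 6.6]{Ol}.

Since $|h|=p\,|h^p|$ for $h\ne1$, the definition of $f$ gives
\begin{equation}\label{total}
\sum_{g\in Q}\frac{f(g)}{|g|}=\frac{p-1}{p\,|Q|}\,\log\D_Q(u).
\end{equation}

Throughout, $N$ is an integer that is large in terms of the groups considered, and $a\approx b$ means $a\equiv b\bmod p^N$. For units, $a\approx b$ implies $\log a\approx\log b$. Errors of this size do not affect \eqref{cong}.

The following lemma is essentially the lower bound in Taylor's computation \cite{Tay} of the Swan subgroup of a $p$-group. See also \cite{YY3}.

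\begin{lemma}\label{swan}
Let $Q$ be a non-cyclic $p$-group, with $p$ odd or $Q$ abelian. Let $u$ be a matrix over $\Z[Q]$ with $p\nmid\D_Q(u)$ and $\Nm u(\theta)\approx\pm1$ for all irreducible $\theta\neq1$. Then $\log u(1)\equiv0\bmod|Q|$.
\end{lemma}

\begin{proof}
The sum of $\theta$ over $Q[p]$ is an integer depending only on the orbit of $\theta$. Hence \eqref{cong} at $g=1$ reads
\[
\big(1-|Q[p]|/p\big)\log u(1)\equiv0\pmod{|Q|}.
\]
Now $p^2$ divides $|Q[p]|$. This is clear for abelian $Q$, and is Kulakoff's theorem \cite{Kul} for odd $p$.
\end{proof}

\section{Abelian groups}\label{secab}

\begin{theorem}\label{main}
If $G$ and $G'$ are finite abelian groups with $\cS(G)=\cS(G')$, then $G\cong G'$.
\end{theorem}

For odd $p$, the integers that separate $p$-groups of the same order are as follows.

\begin{theorem}\label{test}
Let $p$ be odd, let $c>0$ be a primitive root modulo $p^2$, and let $P$ be an abelian group of exponent dividing $p^e$, where $e\ge2$. Let $d_1,\dots,d_s$ be positive integers with sum $|P|/p^e$. The following are equivalent.
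\begin{itemize}
\item[(i)] $\cS(P)$ contains a product $q_1\cdots q_s$ of distinct primes with $q_j\equiv c^{d_j}\bmod p|P|$.
\item[(ii)] $P\cong\Z_{p^e}\times K$, where the orbits of characters of $K$ have sizes $d_1,\dots,d_s$.
\end{itemize}
\end{theorem}

The case $P=\Z_9\times\Z_3$, $(d_1,d_2)=(1,2)$ can be seen in Mossinghoff and Pinner's description of the values prime to $3$ for that group \cite{MP2}. The smallest groups to which our substitutes for $p=2$ apply are $\Z_8\times\Z_2$ and $\Z_4^2$, whose values were found in \cite{YY1,YY2}.

Note that the pattern $\cS(\Z_2^3)\subset\cS(\Z_4\times\Z_2)\subset\cS(\Z_8)$ of \cite{PS} does not persist. For odd $p$, Theorem \ref{test} gives
\[
\cS(\Z_{p^2}\times\Z_p\times\Z_p)\not\subseteq\cS(\Z_{p^2}\times\Z_{p^2}).
\]

\section{Groups of odd order}\label{secodd}

\begin{theorem}\label{order}
Let $G$ and $H$ be finite groups with $\cS(G)=\cS(H)$.
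\begin{itemize}
\item[(a)] For each odd prime $p$, their Sylow $p$-subgroups are both cyclic or have the same order and exponent.
\item[(b)] If $|G|$ is odd, then $G$ and $H$ have the same order and exponent.
\end{itemize}
\end{theorem}

\begin{theorem}\label{odd}
Let $G$ be abelian of odd order and let $H$ be any finite group. If $\cS(H)=\cS(G)$, then $H\cong G$.
\end{theorem}

We do not know whether an abelian group of even order can have the same set as a non-abelian group.

\section{Proofs for Section \ref{secab}}

A \emph{prime element} of a number field will mean an algebraic integer whose norm is a prime number. We use it only in $\Q$ and in totally complex fields. By Dirichlet's theorem for number fields, every invertible residue class contains infinitely many prime elements. We always choose them with distinct norms, not dividing the group orders or any determinant already in use. Whenever we assign a value at $\chi$, the conjugate values are assigned at the conjugates of $\chi$.

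\begin{lemma}\label{change}
{\rm(a)} Let $F\in\Z[G]$ and let $\chi$ be linear. Then $F(\chi)$ can be changed by any element of $|G|\Z[\chi]$ without changing the values outside the orbit of $\chi$.

{\rm(b)} Let $G=P\times T$ be abelian, with $P$ its Sylow $p$-subgroup, and let $u\in\Z[P]$. For the characters $\chi$ of $P$, let $\alpha_\chi\in\Z[\chi]$ satisfy $\alpha_\chi\approx u(\chi)$ and $\alpha_\chi\equiv1\bmod|T|$. Then $\prod_\chi\alpha_\chi\in\cS(G)$.
\end{lemma}

\begin{proof}
For (a), add $\sum_g\Tr(\beta\chi(g)^{-1})g$ with $\beta\in\Z[\chi]$.

For (b), take the element of $\Q[G]$ with value $\alpha_\chi$ at the characters trivial on $T$ and $1$ at the others. Its values are $1\bmod|T|$, so its coefficients are integral away from $p$. Its values are also $\approx$ those of $ue_T+1-e_T$, where $e_T=|T|^{-1}\sum_{g\in T}g$, so its coefficients are integral at $p$.
\end{proof}

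Call a prime \emph{neutral} if it is the norm of a prime element $\Pi\approx1$ of $\Z[\om_{p^N}]$. Such a prime is $\approx1$. In every subfield of $\Q(\om_{p^N})$, each prime ideal above it has a generator $\approx1$, namely a relative norm of a conjugate of $\Pi$.

\begin{lemma}\label{transfer}
Let $G=P\times T$ be as in Lemma \ref{change}(b), and let $m\ne0$ be prime to $|T|$. Then $m\in\cS(P)$ if and only if $mR\in\cS(G)$ for some product $R$ of neutral primes.
\end{lemma}

\begin{proof}
Let $m=\D_P(u)$. The primes dividing $|T|$ are unramified in $\Q(\om_{p^N})$, so relative norms are surjective on invertible residues modulo $|T|$. For each orbit choose a prime element $\Pi\approx1$ whose norm $\nu_\chi$ to $\Q(\chi)$ is $u(\chi)^{-1}\bmod|T|$. Apply Lemma \ref{change}(b) to $\alpha_\chi=u(\chi)\nu_\chi$.

Conversely, if $mR\in\cS(G)$ then $mR=\D_P(u)$ by \eqref{sub}. Divide the values of $u$ by the above generators of their prime factors over $R$. Lemma \ref{change}(a) permits this, and the new determinant is $m$.
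\end{proof}

Let $E_p(H)$ be the least positive value of $v_p$ on $\cS(H)$. If $O$ is a normal subgroup of order prime to $p$, then $\Zh_p[H/O]$ is a direct factor of $\Zh_p[H]$. Since $\Z[H]$ is dense in $\Zh_p[H]$,
\begin{equation}\label{quot}
E_p(H)\le E_p(H/O).
\end{equation}
With \eqref{sub}, this gives $E_p(G)=E_p(P)$ for abelian $G$.

\begin{proof}[Proof of Theorem \ref{test}]
Suppose that $P=\langle g\rangle\times K$ with $|g|=p^e$. The element $1+g+\dots+g^{c-1}$ has value $c$ when $\chi(g)=1$, and its other values are units of norm $1$. On the $j$th orbit of characters of $K$, use Lemma \ref{change}(a) to replace $c$ by
\begin{equation}\label{pij}
\text{a prime element }\pi_j\approx c\text{ of }\Q(\chi),\qquad q_j=\Nm\pi_j.
\end{equation}
This proves that (ii) implies (i).

Now suppose that $\D_P(F)=q_1\cdots q_s$ as in (i), and let the orbit $O_j$ carry $q_j$. If its characters have order $p^a$, then $c^{d_j}\equiv1\bmod p^a$, so $|O_j|=\varphi(p^a)$ divides $d_j$. Therefore
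\[
X=\sum_j\frac{d_j}{|O_j|}\sum_{\chi\in O_j}\chi
\]
is an integer-valued character of degree $k=|P|/p^e$.

For a cyclic subgroup $C$, write $X(C)$ for the value of $X$ at a generator. The sum of $\ell$ over the generators of $C$ depends only on the norms $\Nm F(\chi)$, and it is $\varphi(|C|)X(C)\log c$ modulo $p|P|$. Here $v_p(\log c)=1$. Summing \eqref{cong} over the generators of $C\neq1$ therefore gives
\begin{equation}\label{cyc}
X(C)\equiv\sum_{D\text{ cyclic},\ D^p=C}X(D)\pmod{|P|/|C|}.
\end{equation}
By downward induction on $|C|$, every value of $X$ is divisible by $k$. But $|X(g)|\le k$, and $X(g)=-k$ is impossible in odd order. So $X$ equals $k$ on its kernel $B$ and vanishes elsewhere. The trivial character occurs $|B|/p^e$ times in $X$, whence $|B|\ge p^e$.

Take $C\le B$ of order $p$. The number of $D\le B$ in \eqref{cyc} is $0$ or $|B[p]|/p$. If $B$ were non-cyclic, \eqref{cyc} would give $k\equiv0\bmod pk$, because $e\ge2$. Hence $B$ is cyclic of order $p^e$. So $P=B\times K$, and $X$ is the sum of the characters of $K$, each taken once. It follows that
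\begin{equation}\label{own}
\text{the $O_j$ are distinct, and }|O_j|=d_j,
\end{equation}
and that they are all the orbits of characters of $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The orders of $G$ and $G'$ have the same prime divisors. Fix one of them, $p$, and let $P$ and $P'$ be the Sylow subgroups. Then $E_p(P)=E_p(P')$. By Lemma \ref{transfer}, $\cS(P)$ and $\cS(P')$ agree on non-zero integers prime to the other prime divisors of $|G|$.

Suppose that $P$ is non-cyclic. Let $q\ne p$ be a prime with $\pm q\in\cS(P)$, where $q\not\equiv1\bmod p$ for odd $p$ and $q\equiv3\bmod4$ for $p=2$. Then $q$ is carried by a character $\chi$ with values $\pm1$. After the automorphism $g\mapsto\chi(g)g$ of $\Z[P]$ we may take $\chi=1$, and Lemma \ref{swan} gives
\begin{equation}\label{primes}
v_p(\log q)\ge v_p(|P|).
\end{equation}
By \eqref{triv}, equality occurs for the primes $q=-1-t|P|$ with $p\nmid t$. For $p=2$ we also have $-1\notin\cS(P)$, since the odd members of $\cS(\Z_2^2)$ are $1\bmod4$ (see \cite{PS}). A cyclic $p$-group attains every integer prime to $p$. Hence $P'$ is also non-cyclic, and $|P'|=|P|$.

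If both groups are cyclic, they are isomorphic because
\[
E_p(\Z_{p^a})=\begin{cases}a+2& p=2,\ a\ge2,\\ a+1&\text{otherwise.}\end{cases}
\]
Indeed, each of the $a+1$ orbits contributes to a determinant divisible by $p$, and for a quotient $\Z_4$ the three orbits contribute at least $2^4$ \cite{Kai}. The bounds are attained by $g-1-p$, with $g$ a generator, except that for $\Z_2$ we use $F=2$.

So let $P$ and $P'$ be non-cyclic of the same order, and let $P$ have the larger exponent $p^e$.

\step{Case (a): $p$ odd.} If $e=1$ there is nothing to prove. Otherwise write $P=\Z_{p^e}\times K$. Theorem \ref{test} gives $P'\cong\Z_{p^e}\times K'$, where the orbits of characters of $K$ and $K'$ have the same sizes. The numbers $\varphi(p^a)$ are distinct, so $K$ and $K'$ have equally many characters of each order. Hence $K\cong K'$.

\medskip
For $p=2$ we write
\[
\log(1+2i)=2(\alpha+\beta i).
\]
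Here $4\alpha=\log5$ and $2\beta=2-\frac83+\frac{32}5-\cdots$, so $\alpha$ and $\beta$ are $2$-adic units.

\step{Case (b): $p=2$, $e\ge3$.} The \emph{half-orbit} of an element or character $x$ is $\{x^a:a\equiv1\bmod4\}$. It has $\max(1,|x|/4)$ members. Write $P=\langle g_0\rangle\times K$ with $|g_0|=2^e$, and put $k=|K|$. For each half-orbit $O$ of characters of $K$ choose a prime $q_O$. If $O$ is a single real character take $q_O\approx-5$. Otherwise take $q_O=\pi_O\bar\pi_O$ with $\pi_O\approx1+2i$ in $\Z[i]$.

The element $1+g_0+\dots+g_0^4$ has value $5$ at the characters of $K$ and unit values elsewhere. On $O$ replace $5$ by $-q_O$ or $\pi_O\bar\pi_{\bar O}$ respectively. We obtain a member of $\cS(P)$, and hence an $F\in\Z[P']$ with
\[
\D_{P'}(F)=\pm\prod_Oq_O^{|O|}.
\]
A prime $q_O\approx-5$ is carried by a real character. The $\pi_O$ remain prime in $\Z[\om_{2^e}]$, since their norms are $5\bmod8$. So
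\[
F(\chi)=\varepsilon_\chi\prod_{O\text{ real}}q_O^{a_O(\chi)}\prod_{O\text{ non-real}}\pi_O^{a_O(\chi)}\bar\pi_O^{a_O(\bar\chi)},
\]
with units $\varepsilon_\chi$ and exponents that are constant on half-orbits. Put $X_O=\sum_\chi a_O(\chi)\chi$, a character of $P'$ of degree $|O|$. Then $X=\sum_OX_O$ has degree $k$, takes values in $\Z[i]$, and is constant on half-orbits of elements. We have
\[
\ell\approx\ell_0+4y,\qquad y=\alpha\re X+\beta\im X,
\]
where $\ell_0$ comes from the units. Since $\varepsilon_\chi/\bar\varepsilon_\chi$ is a root of unity, $\ell_0(g)=\ell_0(g^{-1})$. Since $\Nm\varepsilon_\chi=\pm1$, the sum of $\ell_0$ over the generators of any cyclic subgroup is zero. Hence its sum over any half-orbit is zero.

Subtracting \eqref{cong} at $g^{-1}$ from \eqref{cong} at $g$, and summing \eqref{cong} over the half-orbit of $g$, give respectively
\begin{align}
\im X(g)&\equiv\tfrac12\sum_{h^2=g}\im X(h)\pmod{|P|/8},\label{minus}\\
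y(g)&\equiv\tfrac12\sum_{h^2=g}y(h)\pmod{|P|/\max(4,|g|)}.\label{plus}
\end{align}
For $|g|\ge4$ the square roots of $g$ fall into pairs $h,h^{1+|g|}$, each within a half-orbit. By downward induction, $k$ divides $\im X(g)$ and $y(g)$, and so divides $X(g)$. For $|g|=2$ the square roots fall into pairs $h,h^{-1}$, and \eqref{plus} becomes
\begin{equation}\label{invol}
X(g)\equiv\tfrac12\sum_{h^2=g}X(h)\pmod{2k}.
\end{equation}
Thus $k$ divides every value of $X$.

It follows that $X$ vanishes outside the subgroup $B$ on which its representation is scalar. On $B$ we have $X=k\lambda$, with $\lambda$ linear and $\lambda^4=1$. So $X=2^{-e}|B|\Ind_B^{P'}\lambda$, which forces $|B|\ge2^e$. For an involution $g\in B$, the sum in \eqref{invol} is a multiple of $k|B[2]|$, whereas $X(g)=\pm k$. Hence $B$ is cyclic, of order $2^e$. Write $P'=B\times K'$ and extend $\lambda$ trivially on $K'$. Then $X$ is $\lambda$ times the sum of the characters of $K'$.

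Multiplication by $\lambda$ permutes the half-orbits. So the $\lambda^{-1}X_O$ partition the characters of $K'$ into unions of half-orbits. Thus $K'$ has at least as many half-orbits as $K$, with the same sizes if equality holds. Also $X$ has at least $|K[2]|$ real constituents, one for each real $O$, and at most $|K'[2]|$.

Since $P'$ is now known to have exponent $2^e$, we may interchange $P$ and $P'$. Both inequalities are therefore equalities. So $K$ and $K'$ have equally many characters of each order, and $P\cong P'$.

\step{Case (c): $p=2$, $e\le2$.} Let $P=\Z_4^b\times\Z_2^{r-b}$ and $P'=\Z_4^{b'}\times\Z_2^{r'-b'}$, so that $r+b=r'+b'$. We claim that
\begin{equation}\label{claim}
b\ge2\quad\Longrightarrow\quad b'\ge2\text{ and }r\le r'.
\end{equation}
By symmetry this gives $P\cong P'$ unless $b,b'\le1$.

On $\Z_4^2=\langle x,y\rangle$ the element $1+x+y$ has value $3$ at the trivial character. It has associates of $1\pm2i$ at three conjugate pairs of characters, and roots of unity elsewhere. By Lemma \ref{change}(a) we may replace $3$ by a prime $q\approx-1/5$, since $-1/5\equiv3\bmod16$. We may likewise replace $1\pm2i$ by prime elements $\pi,\bar\pi$ with $\pi\approx1+2i$.

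View the result in $\Z[P]$, where $P=\Z_4^2\times K$. At the $2^{r-2}$ real characters of $K$ replace $q$ by distinct new primes $\approx q$, which we call \emph{marked}. With $\Omega$ counting prime factors with multiplicity, the determinant $m$ has
\[
\Omega(m)=4|K|=|P|/4,\qquad \log m\approx2|K|\log5 .
\]

Let $m=\D_{P'}(F)$ and $A=P'[2]$. The right side of \eqref{total} has valuation $-2$, so the sum of $f$ over the elements of order $4$ is odd. Choose $h$ of order $4$ for which the sum of $f$ over $hA$ is odd. No element of $hA$ is a square, so $\ell=|P|f$ on $hA$. For each character $\psi$ of $A$, therefore,
\begin{equation}\label{fibre}
\sum_{\chi|_A=\psi}\chi(h)^{-1}\log F(\chi)=\frac1{|A|}\sum_{a\in A}\psi(a)\ell(ha)=2^{b'}\sum_{a\in A}\psi(a)f(ha)
\end{equation}
has valuation exactly $b'$.

Let $m_\psi$ be the integer $\prod_{\chi|_A=\psi}F(\chi)$. Up to $\approx$, each prime factor of $m_\psi$ contributes $\pm4\alpha$ to the left side of \eqref{fibre} if $\psi(h^2)=1$, and $\pm4\beta$ or $0$ if $\psi(h^2)=-1$. Hence $b'\ge2$ and $\Omega(m_\psi)\ge2^{b'-2}$. There are $2^{r'}$ characters $\psi$, and $\Omega(m)=2^{r'+b'-2}$, so equality always holds. The marked primes are $3\bmod4$ and so are carried by real characters, which have only $2^{r'-b'}$ restrictions to $A$. Thus $2^{r-2}\le2^{r'-b'}2^{b'-2}$, proving \eqref{claim}.

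It remains to separate $\Z_2^n$ from $\Z_4\times\Z_2^{n-2}$ for $n\ge3$. If $\D_{\Z_2^n}(F)$ is even, then all $F(\chi)$ are even, and $F(\chi)/2\bmod2$ is an affine function of $\chi\in\mathbb F_2^n$. So the determinant has valuation $2^n$ or at least $2^n+2^{n-1}$. On the other hand $2^9\in\cS(\Z_4\times\Z_2)$ \cite[Theorem 3.1]{PS}. The same element has determinant $2^{2^n+2^{n-3}}$ for $\Z_4\times\Z_2^{n-2}$.
\end{proof}

\section{Proofs for Section \ref{secodd}}

We use the solvability of groups of odd order (Feit--Thompson), and the fact that their non-trivial irreducible characters are not real. We write $\om=\om_p$, and $O_{p'}(H)$ for the largest normal subgroup of $H$ of order prime to $p$. The first lemma is a standard use of strong approximation.

\begin{lemma}\label{approx}
Let $H$ have odd order, and for each prime $r$ dividing $|H|$ let $u_r$ be a unit of $\Zh_r[H]$. For the irreducible $\chi$, let $\alpha_\chi$ be integers of $\Q(\chi)$ with $\alpha_\chi\equiv u_r(\chi)\bmod r^N$ for all these $r$. Then some $F\in\Z[H]$ has $F(\chi)=\alpha_\chi$ for all $\chi$.
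\end{lemma}

\begin{proof}
The $\alpha_\chi$ define a central element $\alpha$ of $\Q[H]$, and we want an $F$ of reduced norm $\alpha$. For each prime $r$ some $x_r\in\Zh_r[H]$ has reduced norm $\alpha$. For $r\mid|H|$ this holds because the reduced norms of units form an open subgroup. For other $r$ it holds because $\Zh_r[H]$ is a product of matrix rings over rings of integers.

The simple factors of $\Q[H]$ are $\Q$ and algebras with totally complex centre. By the Hasse--Schilling--Maass theorem, $\alpha$ is the reduced norm of some $y\in\Q[H]$. By strong approximation, the elements of reduced norm $1$ are dense in the corresponding group of finite ad\`eles (see \cite[\S\S7, 51]{CR}). So one of them, $z$, has $yz\in x_r\Zh_r[H]^\times$ for all $r$. Take $F=yz$.
\end{proof}

Let $H$ have odd order divisible by $p$. Consider the primes $q$ with $\gcd(q(q-1),|H|)=1$ for which $\pm qR\in\cS(H)$, where $R$ is some product of primes $\equiv1\bmod p$. Let $W_p(H)$ be the set of their residues modulo $p$. It depends only on $\cS(H)$.

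\begin{lemma}\label{tame}
{\rm(a)} Suppose that a quotient of $H$ has a subgroup $C$ of order $p$ on which its normalizer induces $d$ automorphisms. Then $W_p(H)$ consists of $d$th powers.

{\rm(b)} Suppose that $H/O_{p'}(H)=Q\rtimes\Z_d$, with $Q$ an abelian Sylow $p$-subgroup. Suppose also that $d=1$, or that $Q$ is cyclic and the action is faithful. Then $W_p(H)$ contains every $d$th power $c\neq1$ in $\mathbb F_p^\times$.
\end{lemma}

\begin{proof}
(a) The prime $q$ is carried by the trivial character. Pass to the quotient and restrict to $C$, obtaining $u\in\Z[C]$ with $u(1)\equiv\pm q\bmod p$. For $\theta\ne1$, the value $u(\theta)$ lies in the subfield of index $d$ in $\Q(\om)$, and its norm from that subfield divides $R$. Since $u(\theta)\equiv u(1)\bmod(1-\om)$, we get $q^{(p-1)/d}\equiv\pm1\bmod p$. As $d$ is odd, $q$ is a $d$th power.

(b) Let $e$ be the average of the elements of $\Z_d$. Let $u_p$ be $ce+1-e$ in the factor $\Zh_p[H/O_{p'}(H)]$ and $1$ in the complementary factor. Let $u_r=-1$ for $r\ne p$. Apply Lemma \ref{approx} with prime elements $\alpha_\chi$. For $\chi\neq1$, either $u_p(\chi)=1$, or $u_p(\chi)=c$ and $(p-1)/d$ divides $[\Q(\chi):\Q]$. In both cases $\Nm\alpha_\chi\equiv1\bmod p$. So $q=\alpha_1$ shows that $c\in W_p(H)$.
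\end{proof}

\begin{proof}[Proof of Theorem \ref{order}]
(a) Let $Q$ be a Sylow $p$-subgroup of $H$, of exponent $p^e$. By \eqref{total} applied to $F_Q$, every $m\in\cS(H)$ prime to $p$ has $v_p(\log m)\ge1+v_p(|Q|)-e$. Equality holds for $c^{|H|/p^e}$, the determinant of $1+g+\dots+g^{c-1}$, where $|g|=p^e$ and $c$ is a primitive root modulo $p^2$. So $\cS(H)$ determines $|Q|/p^e$, and in particular whether $Q$ is cyclic. If it is not, \eqref{primes} holds for $Q$ by Lemma \ref{swan} applied to $F_Q$, and it is sharp by \eqref{triv}. This determines $|Q|$.

(b) Both orders are odd, and it remains to recover the order $p^a$ of a non-trivial cyclic $Q$. Since $H$ is solvable, $H/O_{p'}(H)=Q\rtimes\Z_d$ with faithful action. By Lemma \ref{tame}, $\cS(H)$ determines $d$. We show that $E_p(H)=1+ad$.

Each value $F_Q(\theta)$ with $\theta\ne1$ lies in the subfield of index $d$ in $\Q(\theta)$, a field in which $p$ is totally ramified. So if $p\mid\D_H(F)$, each of the $a$ non-trivial orbits contributes at least $p^d$, and the trivial character at least $p$.

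Conversely, let $g$ generate $Q$, and put $y=p+\prod_{\sigma\in\Z_d}(\sigma(g)-1)$. With $e$ as in Lemma \ref{tame}, the element $ye+1-e$ of $\Zh_p[Q\rtimes\Z_d]$ has determinant $\D_Q(y)$. This has valuation $1+ad$, since $d<p-1$. Now use \eqref{quot}.
\end{proof}

For elementary abelian Sylow subgroups we need values divisible by $p$. The expansion in the next proof follows Mossinghoff and Pinner \cite{MP2}. The comparison of a value with its complex conjugate goes back to Newman \cite{New2}.

\begin{lemma}\label{many}
Let $G$ be abelian of odd order, with Sylow subgroup $P=\Z_p^n$, $n\ge2$, and put $E=E_p(G)$. Suppose that some prime $r\ne p$ divides $|G|$ but not $p-1$. If $p^Em\in\cS(G)$, with $m$ squarefree and prime to $|G|$, then $m$ has at least
\begin{equation}\label{count}
\frac{(p-2)p^{n-2}-1}{p-1}
\end{equation}
prime factors $\equiv1\bmod p$.
\end{lemma}

\begin{proof}
Put $[j]=(p^j-1)/(p-1)$ and $\varpi=\om-1$. If $u\in\Z[P]$ and $p\mid\D_P(u)$, then
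\[
v_p(\D_P(u))=v_p(u(1))+\sum v_\chi ,
\]
where $v_\chi\ge1$ is the exponent of $\varpi$ in $u(\chi)$ and the sum is over the $[n]$ non-trivial orbits. Taking $u=(x-1)+(y-1)^2-p$, for independent $x,y\in P$, gives
\begin{equation}\label{Ebound}
E\le1+[n]+[n-1]+(p-3)[n-2]<1+[n]+2[n-1]\le2[n].
\end{equation}

By \eqref{sub}, $p^Em=\D_{P\times\Z_r}(F)$. Fix a non-trivial character $\mu$ of $\Z_r$. The values $F(\chi\mu)$ are all congruent to $F(\mu)$ modulo $\varpi$, and the primes above $p$ in $\Z[\om_r]$ have norm at least $p^2$. If one of these values were not prime to $p$, we would get $E\ge2[n]$. So they are all prime to $p$, and the image $u=\sum u_gg$ of $F$ in $\Z[P]$ has determinant of valuation $E$.

Write $\chi(g)=\om^{a\cdot g}$ with integer vectors $a$ and $g$. Then
\[
u(\chi)\equiv u(1)+\varpi\sum_gu_g\,(a\cdot g)+\varpi^2\sum_gu_g\binom{a\cdot g}2\pmod{\varpi^3}.
\]
By \eqref{Ebound} the linear form here is non-zero modulo $p$, so $v_\chi=1$ for the $p^{n-1}$ orbits outside a hyperplane. On the hyperplane, $u(\chi)/\varpi^2\bmod\varpi$ is a polynomial in $a$ of degree at most $2$. It is non-zero, again by \eqref{Ebound}, so it is non-zero at $(p-2)p^{n-2}$ points or more. Thus the number of orbits with $v_\chi=1$, and the number with $v_\chi=2$, are both at least \eqref{count}.

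Call the orbit of $\chi\ne1$ \emph{empty} if neither $\chi$ nor $\chi\mu$ carries a prime of $m$. In that case $F(\chi)/\varpi^{v_\chi}$ and $F(\chi\mu)$ are units. Put $s(\gamma)=(\gamma/\bar\gamma)^{pr}$. A unit of $\Z[\om]$ is a real unit times a power of $\om$, so $s(F(\chi))=(-1)^{v_\chi}$. Also $s(F(\chi\mu))=\pm1$, and reduction modulo $1-\om_r$ shows that the two signs agree. Reduction modulo $\varpi$ now gives
\[
(-1)^{v_\chi}\equiv s(F(\mu))\pmod\varpi .
\]
So $v_\chi$ has the same parity for all empty orbits. Distinct non-empty orbits use distinct primes of $m$, all $\equiv1\bmod p$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{odd}]
By Theorem \ref{main} it suffices to prove that $H$ is abelian. For a prime $p$, let $P$ and $Q$ be Sylow $p$-subgroups of $G$ and $H$. By Theorem \ref{order} they have the same order and the same exponent $p^e$.

When $P$ is non-cyclic and $e\ge2$, we use the integer $m=q_1\cdots q_s\in\cS(P)$ given by \eqref{pij}, with $q_1\approx c$ belonging to the trivial character. We choose the $q_j$ with $q_j\not\equiv1\bmod r$ for each prime $r\neq p$ dividing $|G|$. This is possible because the norm is surjective on invertible residues modulo $r$. By Lemma \ref{transfer},
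\begin{equation}\label{FH}
mR=\D_H(F)
\end{equation}
for a product $R$ of neutral primes. Each $q_j$ is carried by a linear character of $H$ of $p$-power order, and $q_1$ by the trivial character.

\step{Step 1.} \emph{In \eqref{FH}, if a quotient $\bar H$ of $H$ has a non-cyclic $p$-subgroup $V$, then some $q_j$ is carried by a non-trivial character of $\bar H$.}
\medskip

First, the trivial character carries no $q_j$ with $j>1$. Otherwise Lemma \ref{change}(a) would let us replace $q_1q_j$ by a single prime congruent to it modulo $p^N|H|$. Lemma \ref{transfer} would then give a product of only $s-1$ primes as in Theorem \ref{test}(i), contrary to that theorem.

So if the assertion failed, the image of $F$ in $\Z[\bar H]$ would have determinant $\pm q_1R'$ with $R'\mid R$. Its restriction $u$ to $V$ would have $u(1)\approx\pm c$, and $\Nm u(\theta)\approx\pm1$ for $\theta\ne1$. This contradicts Lemma \ref{swan}, as $v_p(\log c)=1$.

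\step{Step 2.} \emph{$H$ is nilpotent.}
\medskip

If not, take a minimal non-nilpotent quotient. As $H$ is solvable, it has the form $V\rtimes M$, where $V=\Z_p^t$ and $M\ne1$ has order prime to $p$ and acts faithfully and irreducibly. By Lemma \ref{tame}(b), $W_p(H)=W_p(G)$ contains a primitive root. By Lemma \ref{tame}(a), no element of $M$ has an eigenvalue in $\mathbb F_p\setminus\{1\}$ on $V$. Hence a prime $r$ dividing $|M|$ does not divide $p-1$, and $t\ge2$. If $p=3$ then $t\ge3$, since $|\mathrm{GL}_2(\mathbb F_3)|=48$.

In particular $P$ is non-cyclic. The group $V\rtimes M$ has no linear character of order $p$, so Step 1 rules out $e\ge2$. Thus $P=\Z_p^n$. Write $G=P\times T$ and $E=E_p(G)$.

Take $u\in\Z[P]$ whose determinant has valuation $E$. In Lemma \ref{change}(b) choose $\alpha_\chi=\varpi^{v_\chi}\gamma_\chi$ for $\chi\neq1$, and $\alpha_1=p^{v_p(u(1))}\gamma_1$. Each $\gamma_\chi$ need only lie in a given invertible class modulo $p^N|T|$. We take it to be a product of two or three prime elements, with norms $\not\equiv1$ modulo every prime dividing $|T|$. Modulo a prime $\ge5$ either number of factors will do, and modulo $3$ one of the two will. This gives $p^Em_0=\D_H(F_0)$ with $m_0$ squarefree, where every prime of $m_0$ must be carried by a linear character of order $1$ or $p$.

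Since $p^t$ divides the order of $[H,H]$, there are at most $(p^{n-t}-1)/(p-1)$ orbits of linear characters of order $p$. On each of them, use Lemma \ref{change}(a) to replace the part of $F_0(\chi)$ prime to $p$ by a single prime element. Replace the part of $F_0(1)$ prime to $p$ by a product of one or two primes $\not\equiv1\bmod p$. The resulting member of $\cS(H)=\cS(G)$ has at most $(p^{n-t}-1)/(p-1)$ prime factors $\equiv1\bmod p$. As $p^{n-t}<(p-2)p^{n-2}$, this contradicts Lemma \ref{many}.

\medskip
It remains to rule out a non-abelian Sylow subgroup $Q$. Suppose from now on that there is one. Then $P$ is non-cyclic.

\step{Step 3.} \emph{We have $e\ge2$.}
\medskip

Otherwise $Q$ contains the Heisenberg group $\langle x,y\rangle$ of order $p^3$. This has a determinant of valuation $p^2+3$ \cite{MP1}. Explicitly, take $x-u(y)$ with
\[
u(y)=1+(y-1)^2+a(1+y+\dots+y^{p-1}).
\]
The linear characters give $\prod_j(1-u(\om^j)^p)$, of valuation $p+3$ when $p\nmid a$. The others give $(1-\prod_ju(\om^j))^{p(p-1)}$, of valuation $p(p-1)$ for all but one class $a\bmod p$. With $|Q|=p^n$, \eqref{quot} gives the contradiction
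\[
E_p(H)\le(p^2+3)p^{n-3}\le\frac{p^n-1}{p-1}<E_p(G).
\]

\medskip
So \eqref{FH} is available. Choose a normal subgroup $Y$ of $Q$ of index $p$ in $[Q,Q]$, and put $\bar Q=Q/Y$. The non-central classes of $\bar Q$ are cosets of $[\bar Q,\bar Q]$, and $\bar Q/Z(\bar Q)$ is elementary abelian and non-cyclic. By Step 1, some $q_j$ with $j>1$ is carried by a character $\chi$ of $\bar Q/Z(\bar Q)$ of order $p$. We shall alter this prime in a way that $H$ allows and $G$ does not.

\step{Step 4.} \emph{There is a unit $u$ of $\Zh_p[Q]$ with}
\[
\log u(\chi)=\xi:=\frac{|Q|}{p^2}(\om-\om^{-1}),\qquad\Nm u(\chi)=1,
\]
\emph{whose values outside the orbit of $\chi$ are roots of unity of $p$-power order.}
\medskip

Let $\delta(g)=\pm1$ if $\chi(g)=\om^{\pm1}$, and $\delta(g)=0$ otherwise. It suffices to find $u$ with $\ell=|Q|\delta/p$. The logarithms of the values are then as required, and division by the root of unity $u(1)$ makes all values principal units. Since $\Tr\xi=0$, we then have $\Nm u(\chi)=1$.

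If $Y\ne1$, let $w\in\Z[\bar Q]$ be the sum of $\delta(g)g$ over coset representatives of $[\bar Q,\bar Q]$. Then $\exp(|Y|w)$ lies in $1+|Y|\Zh_p[\bar Q]$. So it lifts to a unit $u$ that acts as the identity in each irreducible representation non-trivial on $Y$. For characters $\theta$ of $\bar Q$ we have $\log u(\theta)=p^{-1}\sum_{g\in Q}\delta(g)\theta(g)$, so $u$ has the required $\ell$.

If $Y=1$, we check that
\[
\frac1p\sum_{g\in Q}\delta(g)[g]-\frac1{p^2}\sum_{g\in Q}\delta(g)[g^p]
\]
is integral and satisfies \eqref{image}. Take $z$ with $\chi(z)=\om$. The first term is integral, because $\delta$ is supported on classes of size $p$. Its product in $Q/[Q,Q]$ is $z^{2|Q|/p^2}$. Since $|[Q,Q]|=p$ is odd, $g\mapsto g^p$ is a homomorphism, and its kernel $Q[p]$ has order at least $p^2$. If $\chi$ is non-trivial on $Q[p]$, the second term vanishes and we may take $z\in Q[p]$, so that $z^{2|Q|/p^2}=1$. If $\chi$ is trivial on $Q[p]$, the second term is $p^{-2}|Q[p]|$ times a sum over $Q/Q[p]$. It is then integral, and its product is also $z^{2|Q|/p^2}$.

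\step{Step 5.} \emph{There is a prime element $\pi'$ of $\Z[\om]$, of norm $q'\approx q_j$, such that $\log(\pi'/\bar\pi')\approx2\xi$ and $mq'/q_j\in\cS(P)$.}
\medskip

The prime factor of $F(\chi)$ of norm $q_j$ is generated by a conjugate $\pi$ of the norm of $\pi_j$ to $\Q(\om)$. So $\pi$ is $\approx$ a rational integer. Choose $\pi'\approx\pi u(\chi)$ with $\pi'\equiv\pi\bmod r^N$ for the primes $r\ne p$ dividing $|H|$. For each other orbit of irreducible characters $\theta$ of $Q$, choose $\nu_\theta\approx1$ in $\Q(\theta)$ with neutral norm and $\nu_\theta\equiv u(\theta)^{-1}\bmod r^N$, as in Lemma \ref{transfer}.

Let $u_p$ be $F$ multiplied by $u$ in the direct factor $\Zh_p[Q]$ of $\Zh_p[H]$, and let $u_r=F$. Lemma \ref{approx} allows us to replace $F(\chi)$ by $F(\chi)\pi'/\pi$ and $F(\theta)$ by $F(\theta)u(\theta)\nu_\theta$, keeping the remaining values. The new determinant is $mq'/q_j$ times neutral primes. Now apply Lemma \ref{transfer}.

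\step{Step 6.} \emph{The conclusion of Step 5 is impossible.}
\medskip

Let $mq'/q_j=\D_P(F')$. By \eqref{own}, $q'$ is carried alone by a non-trivial character $\psi$. Also by \eqref{own}, each value outside the orbit of $\psi$ is a unit, or a unit times a conjugate of some $\pi_i\approx c$. Put $\eta=\log\big(F'(\psi)/\overline{F'(\psi)}\big)$. Then the function $\ell$ of $F'$ satisfies
\[
\ell(g)-\ell(g^{-1})\approx\tau(g):=\Tr(\eta\,\psi(g)^{-1}).
\]
By \eqref{cong}, $\tau(g)\equiv p^{-1}\sum_{h^p=g}\tau(h)\bmod|P|$. The right side is $0$ or $p^{-1}|P[p]|\,\tau(h)$ for some $h$, and $p^2$ divides $|P[p]|$. Taking $g$ with $v_p(\tau(g))$ least, we see that $\tau\equiv0\bmod|P|$ everywhere.

On the other hand, the norm of $F'(\psi)$ to $\Q(\om)$ is a unit times a conjugate of $\pi'$. So the trace of $\eta$ to $\Q_p(\om)$ is $\approx$ a conjugate of $2\xi$. When $\psi(g)$ is the corresponding conjugate of $\om$,
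\[
\tau(g)\approx\Tr(2\xi\om^{-1})=2|P|/p .
\]
This contradiction shows that $H$ is abelian.
\end{proof}

\end{document}
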